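\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{switching}{Switching rule}
\newtheorem*{claim}{Claim}
\newtheorem*{fan}{Fan's theorem}

\title{A short proof of the Fan-type theorem\\
for Hamiltonian Berge cycles in 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Liu proved a sharp Fan-type condition for a $3$-uniform
hypergraph on $n\ge7$ vertices to have a Hamiltonian Berge cycle. Their
proof uses a long analysis of longest Berge paths, separate arguments for
$n=9,10$, and a computer search for $n=7,8$. We give a short proof by hand
for all $n\ge7$, using only the theorems of Hall and Menger. It also gives
a stronger result: under their codegree hypothesis alone, a $3$-uniform
hypergraph with a Hamiltonian shadow has a Hamiltonian Berge cycle unless
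it has one explicit obstruction.
\end{abstract}

\section{Introduction}

Throughout, $H$ is a $3$-graph (a simple $3$-uniform hypergraph) on a set
$V$ of $n\ge7$ vertices. Its edges are called \emph{triples}, and $\deg v$
is the number of triples containing $v$. The \emph{shadow} $G$ of $H$ is
the graph on $V$ in which two vertices are adjacent if they lie in a common
triple. Put
\[
 r=\Bigl\lfloor\frac{n-1}2\Bigr\rfloor\ge3,\qquad \tau=\binom r2\ge3 .
\]
A vertex $v$ is \emph{high} if $\deg v\ge\tau+1$, and \emph{low} otherwise.
A pair of vertices is \emph{weak} if it lies in exactly one triple, that
is, if it has codegree one.

A \emph{Berge cycle} in a hypergraph is a sequence
$v_1e_1v_2e_2\cdots v_ke_kv_1$ of distinct vertices $v_i$ and distinct
edges $e_i$ with $\{v_i,v_{i+1}\}\subseteq e_i$, indices taken modulo $k$.
We say that $e_i$ \emph{represents} the pair $v_iv_{i+1}$. The cycle is
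\emph{Hamiltonian} if its vertex set $\{v_1,\dots,v_k\}$ is all of $V$.
Berge paths and Berge distance are defined in the same way. Berge distance
two in $H$ is the same as distance two in $G$: if $u,v$ are nonadjacent,
then a triple containing $uw$ and a triple containing $wv$ are
automatically distinct.

\begin{theorem}[Chen and Liu {\cite[Theorem 1.1]{CL}}]\label{thm:main}
Let $H$ be a $3$-graph on $n\ge7$ vertices with $2$-connected shadow.
Suppose that
\begin{itemize}
\item[\textup{(a)}] of any two vertices at Berge distance two, at least one
is high;
\item[\textup{(b)}] both vertices of every weak pair are high.
\end{itemize}
Then $H$ has a Hamiltonian Berge cycle.
\end{theorem}

\paragraph{Previous work.}
Theorem~\ref{thm:main} is an analogue of Fan's theorem for
graphs~\cite{Fan}. It extends the sharp Dirac-type theorem that $H$ has a
Hamiltonian Berge cycle if every vertex is high. That theorem is due to
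Coulson and Perarnau~\cite{CP} for large $n$, and to Kostochka, Luo and
McCourt~\cite{KLM} for all $n\ge7$. There are also P\'osa-type~\cite{Salia},
Ore-type~\cite{LLL} and transversal~\cite{CJW} results. Chen and Liu showed
that neither the threshold in (a) nor the bound $n\ge7$ can be lowered, and
that (b) cannot be omitted.

To our knowledge, the proof in~\cite{CL} is the only previous proof of
Theorem~\ref{thm:main}. It takes a longest Berge path, and treats a low
endpoint by rotations and two high endpoints by a charging scheme. The
equality cases of the scheme are analysed separately for $n\ge11$ and for
$n=9,10$. For $n=7,8$ it uses the theorem of~\cite{KLM} and a computer
search through more than a million states.

\paragraph{What is new.}
We prove Theorem~\ref{thm:main} without longest paths, charging or
computation, and without assuming any earlier result on hypergraphs. The
argument shows that (b) alone almost suffices to pass from the shadow to
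$H$. Call $H$ \emph{exceptional} if $n=2r+2$ and there is a set $I$ of $r$
vertices such that exactly one triple has two or more vertices outside $I$.

\begin{theorem}\label{thm:lift}
Let $H$ be a $3$-graph on $n\ge7$ vertices that satisfies \textup{(b)} and
has a Hamiltonian shadow. Then $H$ has a Hamiltonian Berge cycle if and
only if it is not exceptional.
\end{theorem}

The exception occurs for every even $n\ge8$: take all triples with at least
two vertices in an $r$-set $I$, and one triple disjoint from $I$.

The main simplification is Step~1 below. We add the weak pairs to $H$ as
edges of size two, and stop just before a Hamiltonian Berge cycle appears.
This immediately gives a Berge cycle that misses a single vertex, and that
vertex is high. The other new ingredient is the use of (b) in Steps~3
and~4, which covers the small orders along with the large ones.

Several ideas are borrowed. Adding edges until a cycle appears is the idea
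behind the closure of Bondy and Chv\'atal~\cite{BC}. The application of
Hall's theorem is that of \cite[Lemma~1.6]{CL}, and a shortcut like the one
in Step~1 occurs in \cite[Section~2]{LLL}. The extremal choice, the
switches and the degree count in Steps~2 and~3 follow
\cite[Section~3]{KLM} and \cite[Lemmas~2.7--2.9 and~2.19]{CL}. All of these
arguments are given in full here.

\section{Proof of Theorem~\ref{thm:lift}}

If $H$ is exceptional, then in any cyclic order of $V$ at most $2r=n-2$
consecutive pairs meet $I$. So at least two consecutive pairs avoid $I$,
and only one triple is available to represent them. Hence $H$ has no
Hamiltonian Berge cycle.

Conversely, suppose that $H$ has no Hamiltonian Berge cycle. We show that
$H$ is exceptional.

\subsection*{Step 1. A cycle that misses one high vertex}

Add the weak pairs to $H$, one at a time, as edges of size two. The words
triple, degree, high, low and weak will always refer to the original $H$.

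Fix a Hamiltonian cycle $\Gamma$ of $G$. Once all weak pairs have been
added, each edge of $\Gamma$ lies in at least two hyperedges, and each
hyperedge contains at most two edges of $\Gamma$. So for any $k$ edges of
$\Gamma$, at least $k$ hyperedges contain one of them. By Hall's theorem
the edges of $\Gamma$ have distinct representatives, which gives a
Hamiltonian Berge cycle.

Let $H^*$ be the last hypergraph in this process with no Hamiltonian Berge
cycle, and let $p$ be the next pair added. Let $e$ be the triple containing
$p$. A Hamiltonian Berge cycle of $H^*+p$ must use $p$. It must also use
$e$, since otherwise $e$ could replace $p$. The two pairs represented by
$p$ and $e$ both lie in $e$, so they share a vertex $x$. Thus, in a
suitable direction, the cycle has a segment $u\,p\,x\,e\,w$ with
$e=\{u,x,w\}$. Replacing this segment by $u\,e\,w$ gives a Berge cycle of
$H^*$ with vertex set $V\setminus\{x\}$. Since $x\in p$, the vertex $x$ is
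high by~(b).

\subsection*{Step 2. Trying to insert $x$}

Put $m=n-1\le 2r+1$. Among the Berge cycles of $H^*$ with vertex set
$V\setminus\{x\}$, choose
\[
 C=v_1e_1v_2e_2\cdots v_me_mv_1
\]
so that the number $a$ of its edges containing $x$ is as large as possible.
Indices are taken modulo $m$. If $x\in e_i$, then $e_i=\{x,v_i,v_{i+1}\}$.
Call a triple of $H$ \emph{free} if it is not an edge of $C$. Let $I$ be
the set of vertices $v_i$ that lie in a free triple with $x$, and put
$s=|I|$. Note that $s\ne1$. Everything we prove about $C$ also applies to
$C$ reversed.

Let $v_i\in I$, and let $g$ be a free triple containing $x$ and $v_i$. Then
$x\notin e_i$, since otherwise replacing $v_i\,e_i\,v_{i+1}$ by
$v_i\,g\,x\,e_i\,v_{i+1}$ would make $C$ Hamiltonian. Also
$v_{i+1}\notin I$. Indeed, suppose that a free triple $h$ contains $x$ and
$v_{i+1}$. If $h\ne g$, we can insert $x$ using $v_i\,g\,x\,h\,v_{i+1}$. If
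$h=g$, then replacing $e_i$ by $g$ increases $a$.

By symmetry, $x\notin e_{i-1}$ and $v_{i-1}\notin I$. So the edges
$e_{i-1},e_i$ with $v_i\in I$ are $2s$ distinct edges avoiding $x$. Each
free triple through $x$ consists of $x$ and two vertices of $I$. Therefore
\begin{equation}\label{eq:count}
 a+2s\le m\qquad\text{and}\qquad \tau+1\le\deg x\le a+\binom s2 .
\end{equation}

We need just one other way of inserting $x$.

\begin{switching}
For $v_i\ne v_j$, there are no three distinct edges
\[
 f\supseteq\{v_i,v_j\},\qquad g\supseteq\{x,v_{i+1}\},\qquad
 h\supseteq\{x,v_{j+1}\},
\]
each of which is free or belongs to $\{e_i,e_j\}$.
\end{switching}

Indeed, deleting $e_i$ and $e_j$ from $C$ leaves a path from $v_{i+1}$ to
$v_j$ and a path from $v_{j+1}$ to $v_i$; either may be a single vertex.
Following the first forwards and the second backwards, we would obtain the
Hamiltonian Berge cycle
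$x\,g\,v_{i+1}\cdots v_j\,f\,v_i\cdots v_{j+1}\,h\,x$ of $H^*$.

\subsection*{Step 3. If $s\ge2$, then $H$ is exceptional}

Put $\varphi(t)=\binom t2-2t$. Since $\varphi(t+1)-\varphi(t)=t-2$, we have
\[
 -3=\varphi(2)=\varphi(3)<\varphi(4)<\varphi(5)<\cdots .
\]
Suppose that $s\ge2$. By \eqref{eq:count}, $s\le r$ and
\[
 \tau+1\le\deg x\le a+\binom s2\le m+\varphi(s)\le 2r+1+\varphi(r)=\tau+1 .
\]
So equality holds throughout. This has three consequences.
\begin{itemize}
\item[(i)] Every pair in $I$ forms a free triple with $x$.
\item[(ii)] We have $a+2s=m$. Hence, if $v_i\notin I$, then $x\in e_i$ or
$v_{i+1}\in I$.
\item[(iii)] We have $m=2r+1$, and either $s=r$ or $(s,r)=(2,3)$.
\end{itemize}

\begin{claim}
Let $v_i\notin I$, and suppose that $s\ge3$ or $x\in e_{i-1}\cap e_i$. Then
every triple that contains $v_i$ and avoids $x$ has its other two vertices
in $I$.
\end{claim}

\begin{proof}
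Suppose that such a triple $f$ contains another vertex $v_j\notin I$. Since
$|f|=3$, every pair in $f$ meets $\{v_i,v_j\}$. So $f$ is free or is one of
$e_{i-1},e_i,e_{j-1},e_j$. Reversing $C$ if necessary, we may assume that
$f$ is free or belongs to $\{e_i,e_j\}$.

If $x\in e_i$, let $g=e_i$. Otherwise $v_{i+1}\in I$ by (ii), and we let
$g$ be one of the $s-1$ free triples containing $x$ and $v_{i+1}$ given by
(i). Choose $h$ in the same way for $j$. If $g=e_i$ or $h=e_j$, then
$g\ne h$. Otherwise $s\ge3$ by hypothesis, so we can choose $g\ne h$. Both
differ from $f$ because they contain $x$. This contradicts the switching
rule.
\end{proof}

Suppose that $(s,r)=(2,3)$. Then $m=7$, and the five vertices of $C$
outside $I$ form two arcs. So some three consecutive vertices
$v_{i-1},v_i,v_{i+1}$ lie outside $I$, and $x\in e_{i-1}\cap e_i$ by (ii).
As $v_i\notin I$, no other triple contains both $x$ and $v_i$. By the
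Claim, the only further triple that can contain $v_i$ is $I\cup\{v_i\}$.
Thus $\deg v_i\le3=\tau$ and the pair $v_iv_{i+1}$ is weak, contrary
to~(b).

Hence $s=r\ge3$, $n=2r+2$ and $a=1$. By the Claim, every triple avoiding
$x$ has at most one vertex outside $I$. So does every free triple
containing $x$. The only remaining triple is the edge of $C$ containing
$x$, and it is disjoint from $I$ by Step~2. Thus $H$ is exceptional.

\subsection*{Step 4. The case $s=0$ is impossible}

The \emph{link} of a vertex $v$ is the graph formed by the pairs $uw$ for
which $\{u,v,w\}$ is a triple. It is nonempty, because $G$ is Hamiltonian.
If $\deg v\le3$, then $v$ is low, so by (b) its link has no vertex of
degree one, and therefore contains a cycle. Thus
\begin{equation}\label{eq:triangle}
 \text{if $\deg v\le3$, then the link of $v$ is a triangle.}
\end{equation}
In particular, all degrees are at least $3$. So $H$ has at least $n>m$
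triples, and some triple is free.

Suppose that $s=0$, so that all free triples avoid $x$ and
$a=\deg x\ge\tau+1\ge4$. Let $B$ be the set of edges of $C$ that avoid $x$,
and put
\[
 P=\{v_i:x\in e_i\},\quad Q=\{v_i:x\in e_{i-1}\},\quad
 Z=P\cap Q,\quad W=\{v_1,\dots,v_m\}\setminus(P\cup Q).
\]
Since $|P|=|Q|=a$, we have
\begin{equation}\label{eq:sizes}
 |B|=m-a\le 2r-\binom r2\le3
 \qquad\text{and}\qquad
 |Z|-|W|=2a-m=a-|B|\ge1 .
\end{equation}
By the switching rule with $g=e_i$ and $h=e_j$, a free triple has at most
one vertex in $P$. By symmetry, it has at most one in $Q$. Hence
\begin{equation}\label{eq:free}
 \text{every free triple meets $W$, and has two vertices in $W$ if it
 meets $Z$.}
\end{equation}
In particular, $W\ne\emptyset$.

Every vertex $v_i\in Z$ has degree at least $4$. Otherwise its link, which
contains $xv_{i-1}$ and $xv_{i+1}$, is a triangle by \eqref{eq:triangle},
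and so $\{v_{i-1},v_i,v_{i+1}\}$ is a triple. The only edges of $C$ that
could equal this triple are $e_{i-1}$ and $e_i$, and they contain $x$. So
the triple is free. But it misses $W$, contrary to \eqref{eq:free}.

A vertex of $Z$ lies in exactly two triples with $x$. Therefore
\emph{each vertex of $Z$ lies in at least two triples that are free or
belong to $B$}. On the other hand, \emph{each edge $e_j\in B$ contains at
most one vertex of $Z$}, because $v_j,v_{j+1}\notin Z$.

If $|W|=1$, then no free triple meets $Z$, by \eqref{eq:free}. So
$|B|\ge2|Z|\ge4$, contrary to \eqref{eq:sizes}.

Finally, let $|W|\ge2$. We have $v_i\in W$ exactly when $e_{i-1},e_i\in B$.
Since $|B|\le3<m$, it follows that $B=\{e_{k-1},e_k,e_{k+1}\}$ and
$W=\{v_k,v_{k+1}\}$ for some $k$. A triple through $z\in Z$ that is free or
equal to $e_k$ must be $W\cup\{z\}$. Hence each $z\in Z$ lies in $e_{k-1}$
or $e_{k+1}$. So $|Z|\le2=|W|$, again contrary to \eqref{eq:sizes}.

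Thus $s\ge2$, and $H$ is exceptional by Step~3. \qed

\section{Proof of Theorem~\ref{thm:main}}

We use Fan's theorem for graphs~\cite{Fan}. For completeness, a proof is
recalled in the appendix.

\begin{fan}
A $2$-connected graph on $n$ vertices is Hamiltonian if, of any two
vertices at distance two, at least one has degree at least $n/2$.
\end{fan}

Let $H$ satisfy the hypotheses of Theorem~\ref{thm:main}. A vertex with at
most $r$ neighbours in $G$ lies in at most $\binom r2$ triples, so it is
low. Thus every high vertex has at least $r+1\ge n/2$ neighbours. By (a)
and Fan's theorem, $G$ is Hamiltonian.

Suppose that $H$ is exceptional, with $r$-set $I$, and let $e$ be the
triple with two or more vertices outside $I$. At least $r-1$ vertices lie
outside $I\cup e$. All their neighbours are in $I$, so they are low and
pairwise nonadjacent. Each has at least two neighbours, and
$2(r-1)>r=|I|$, so two of them have a common neighbour. This
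contradicts~(a).

So $H$ is not exceptional, and Theorem~\ref{thm:lift} gives a Hamiltonian
Berge cycle. \qed

\section*{Appendix: a proof of Fan's theorem}

This closure argument is not new; compare \cite{BC,Veldman}. Let $G$
satisfy the hypotheses of Fan's theorem, and let $D$ be its set of vertices
of degree at least $n/2$. No two vertices outside $D$ are at distance two.
So every component of $G-D$ is a clique, and no vertex of $D$ has
neighbours in two different components. If $|D|\le1$, then by
$2$-connectivity $G-D$ is a single clique and the vertex of $D$, if any,
has two neighbours in it. Hence $G$ is Hamiltonian.

Let $|D|\ge2$, and let $K$ be a component of $G-D$. If $K$ is a single
vertex, it has two neighbours in $D$. Otherwise Menger's theorem gives two
disjoint edges from $K$ to $D$. In both cases there is a path with distinct
ends in $D$ whose interior vertices are exactly those of $K$. The paths for
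different components are disjoint. So adding all missing edges inside $D$
makes $G$ Hamiltonian.

Now delete the added edges one at a time. If a deletion breaks the current
Hamiltonian cycle, it leaves a Hamiltonian path $u_1\cdots u_n$ whose ends
both have degree at least $n/2$. By the pigeonhole principle, there is an
$i\in\{1,\dots,n-1\}$ such that $u_1u_{i+1}$ and $u_iu_n$ are both edges.
Then $u_1\cdots u_iu_nu_{n-1}\cdots u_{i+1}u_1$ is a new Hamiltonian cycle.
Hence $G$ itself is Hamiltonian. \qed

\end{document}
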